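\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sop}{\operatorname{S}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
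\newcommand{\eps}{\varepsilon}

\title{Negative Ricci Curvature on\\
\(\mathrm{SO}(p,q)\), \(\mathrm{SU}(p,q)\) and \(\mathrm{Sp}(p,q)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the signatures for which
\(\mathrm{SO}(p,q)\), \(\mathrm{SU}(p,q)\) and \(\mathrm{Sp}(p,q)\) carry a
left-invariant metric of negative Ricci curvature. For \(p\le q\), such a
metric exists if \(q\le(3+2\sqrt2)p-C\), with \(C\) an absolute constant,
and does not exist if \(q\ge(3+2\sqrt2)p+2\). Hence the number of simple
Lie algebras of a given real rank for which the problem remains open is
bounded independently of the rank. The obstruction comes from the
necessary condition \(\dim\fk<3\dim\fp\) on a Cartan decomposition. This
condition is sufficient for high direct powers, but we prove that it is
not sufficient for simple groups. There are infinitely many groups
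\(\mathrm{Sp}(p,q)\) that satisfy it and have no metric of negative Ricci
curvature, although a direct power of each of them has one.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Which noncompact simple Lie groups have a left-invariant metric of
negative Ricci curvature? A unimodular group with such a metric is
semisimple \cite{DLM}, so this question is at the center of the unimodular
case of the existence problem surveyed by Lauret and Will \cite{LW}.
In a fixed real rank, all but a bounded number of the simple Lie algebras
belong to the families \(\mathfrak{so}(p,q)\), \(\mathfrak{su}(p,q)\) and
\(\mathfrak{sp}(p,q)\). We locate the boundary between existence and
nonexistence in these families to within a bounded distance. We then show
that the dimension count which governs the boundary does not describe it
exactly.

All Lie algebras are real and of finite dimension. We call one
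\emph{Ricci negative} if some inner product on it defines a left-invariant
metric with negative definite Ricci tensor. For a semisimple algebra with
Cartan decomposition \(\fg=\fk\oplus\fp\) we put
\[
 D(\fg)=3\dim\fp-\dim\fk .
\]

\subsection*{The boundary in the three indefinite families}

Metrics of negative Ricci curvature were found on \(\mathrm{SL}(n,\RR)\),
\(n\ge3\), by Leite and Dotti de Miatello \cite{DL}, and on large classes
of complex and split simple groups by Dotti Miatello, Leite and Miatello
\cite{DLM}. In the other direction, Milnor excluded
\(\mathrm{SL}(2,\RR)\) \cite{Milnor}, and Jablonski and Petersen excluded
compact factors \cite{JP}. According to \cite[Section~2.2]{LW},
\(\mathrm{SL}(2,\RR)\) was the only noncompact simple group for which
nonexistence had been established.

\begin{theorem}\label{thm:window}
There is an absolute constant \(C\) with the following property. Let
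\(1\le p\le q\), and let \(\fg\) be \(\mathfrak{so}(p,q)\),
\(\mathfrak{su}(p,q)\) or \(\mathfrak{sp}(p,q)\).
\begin{enumerate}
\item If \(q\le(3+2\sqrt2)p-C\), then \(\fg\) is Ricci negative.
\item If \(q\ge(3+2\sqrt2)p+2\), then \(\fg\) is not Ricci negative.
\end{enumerate}
\end{theorem}

These algebras have real rank \(p\). Thus, in each real rank, the theorem
decides all simple Lie algebras with at most \(C'\) exceptions, where
\(C'\) does not depend on the rank.

Part (2) follows from the necessary condition \(D(\fg)>0\). Part (1) says
that \(D(\fg)\) larger than a fixed multiple of \(\sqrt{\dim\fg}\) is
sufficient. For its proof we collapse a semisimple subalgebra. A small
perturbation then replaces the Ricci tensor on the complement by its
average over each irreducible summand. Every collapsed dimension uses up a
fixed amount of \(D(\fg)\), so the subalgebra must have dimension
\(O(p+q)\). We obtain one by writing most of the defining representation
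as a tensor product.

\subsection*{Strictness and inheritance by the factors}

Lauret and Will asked whether the simple factors of a Ricci negative
semisimple algebra are Ricci negative \cite[Section~2.2]{LW}. The paper
\cite{Source}, which is our starting point, gave a negative answer by
showing that \(\mathfrak{sl}(2,\RR)\) can be added as a summand to every
nonzero Ricci negative algebra. Its counterexamples all rest on this one
three-dimensional factor. Our second main result shows that there are such
factors of arbitrarily large dimension and rank.

\begin{theorem}\label{thm:strict}
Infinitely many of the algebras \(\fg=\mathfrak{sp}(p,q)\) have
\(D(\fg)=1\). At most finitely many of these are Ricci negative.
\end{theorem}

The tools used for Theorem~\ref{thm:window} also give the following
complement.

\begin{proposition}\label{prop:powers}
Let \(\fg\) be simple. If \(D(\fg)>0\), then \(\fg^{\oplus r}\) is Ricci
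negative for all large \(r\). If \(D(\fg)\le0\), then \(\fg\) is not an
ideal of any Ricci negative Lie algebra.
\end{proposition}

\begin{corollary}\label{cor:inheritance}
There are infinitely many simple Lie algebras that are not Ricci negative
but have a Ricci negative direct power.
\end{corollary}

For Theorem~\ref{thm:strict} we prove a stability version of the necessary
condition. When \(D(\fg)=1\), a Ricci negative metric can have at most one
very short direction. That direction has to be almost normal, and it then
leaves positive Ricci curvature on a large part of \(\fk\).

These results stop short of a complete classification. We do not compute
\(C\), and we do not decide the remaining groups, among them
\(\mathrm{SL}(2,\CC)\).

\subsection*{Relation to earlier methods}

Passing to a degenerate limit is a standard way to produce negative Ricci
curvature; see \cite{NN} and \cite[Section~3]{LW}. The use of an
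anisotropic metric on a module to make compact directions negative comes
from Will and from E.~Lauret and Will \cite{Will,ELW}. The antilinear
perturbation in Subsection~\ref{sec:center} also appears in
\cite[Section~4.4]{Source}. We select the Cartan involution by the method
of minimal vectors \cite{RS}. Tracing the Ricci tensor against a second
metric is similar in spirit to the work of DeTurck and Koiso on prescribed
Ricci curvature \cite{DK}. Formula \eqref{eq:ralpha} is a noncompact
counterpart of the structure constant formulas of Wang and Ziller
\cite{WZ}.

\section{Ricci formulas and a trace inequality}\label{sec:prelim}

Let \(m\) be an inner product on a Lie algebra with Killing form \(B\).
Let \((F_i)\) be an \(m\)-orthonormal basis, and define \(H\) by
\(m(H,X)=\tr\ad X\). By \cite[7.38]{Besse},
\begin{align}
 \Ric(X,X)={}&-\frac12\sum_i m([X,F_i],[X,F_i])
 +\frac14\sum_{i,j}m([F_i,F_j],X)^2\notag\\
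 &-\frac12B(X,X)-m([H,X],X).\label{eq:general}
\end{align}

From now on \(\fg\) is semisimple of dimension \(N\), and \(\theta\) is a
Cartan involution. Thus \(D(\fg)=N-2\tr\theta\). Norms, transposes and
orthogonality refer to \(\langle X,Y\rangle=-B(X,\theta Y)\) unless stated
otherwise. For operators, \(\langle A,A'\rangle=\tr(AA'^t)\). We write
\(|A|\), \(\|A\|\) and \(|A|_1\) for the Hilbert--Schmidt, operator and
trace norms.

Write \(m(X,Y)=\langle hX,Y\rangle\) and
\(\Ric(X,Y)=\langle RX,Y\rangle\). Choose an orthonormal basis with
\(he_i=x_ie_i\), and put
\[
 A_i=\ad e_i,\qquad w_{ijk}=\langle[e_i,e_j],e_k\rangle^2,\qquad
 W_{jk}=\sum_iw_{ijk}.
\]
We have \((\ad X)^t=-\ad\theta X\) and
\(\langle\ad X,\ad Y\rangle=\langle X,Y\rangle\). The Casimir identity is
\(\sum A_iA_i^t=\sum A_i^tA_i=I\). Hence \(w_{ijk}\) is symmetric in
\(i,j\), and its sum over any two indices is \(1\). Moreover
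\[
 W_{jk}=|[\theta e_j,e_k]|^2=W_{kj}.
\]
Formula \eqref{eq:general} becomes
\begin{equation}\label{eq:R}
 R=\frac12\theta-\frac12\sum_i\frac{A_i^thA_i}{x_i}
 +\frac14\sum_{i,j}\frac{h[e_i,e_j]\otimes h[e_i,e_j]}{x_ix_j}.
\end{equation}
The terms of \eqref{eq:R} in which a given index \(i\) occurs as a
summation index add up to \(\Phi_h(A_i)/x_i\), where
\[
 \Phi_h(A)=\tfrac12\bigl(hAh^{-1}A^th-A^thA\bigr).
\]

\begin{lemma}\label{lem:Phi}
Let \(A\) be any operator, let \(T\) be symmetric, and put
\(c=[h,A]h^{-1/2}\). Then
\[
 2\tr(T\Phi_h(A))=\tr(Tcc^t)+\tr(Th[A,A^t])+\langle[h,A],[T,A]\rangle .
\]
\end{lemma}
\begin{proof}
Substituting \(hA=Ah+[h,A]\) gives
\(hAh^{-1}A^th=AhA^t+A[h,A]^t+[h,A]A^t+cc^t\). The two middle terms have
the same trace against \(T\). Now use \(AhA^t=hAA^t-[h,A]A^t\),
\(A^thA=A^tAh+A^t[h,A]\) and \(\tr(TA^tAh)=\tr(ThA^tA)\). Besides
\(\tr(Tcc^t)+\tr(Th[A,A^t])\), what remains is
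\(\tr([h,A](A^tT-TA^t))=\langle[h,A],[T,A]\rangle\).
\end{proof}

\begin{lemma}\label{lem:poincare}
If \(\fg_\CC\) is simple and \(f\in\RR^N\) has mean \(\bar f\), then
\[
 \sum_{j,k}W_{jk}(f_j-f_k)^2\ge\frac14\sum_j(f_j-\bar f)^2 .
\]
\end{lemma}
\begin{proof}
For \(F=\operatorname{diag}(f_j)\), the left side is
\(\sum_i|[A_i,F]|^2\). This is the quadratic form of the Casimir operator
on \(\End(\fg)\), whose kernel consists of the scalars. Its other
eigenvalues are \((\lambda,\lambda+2\rho)\), with \(\lambda\ne0\) dominant
and in the root lattice. If \(\alpha_0\) is a long root, the Killing
normalization gives
\[
 |\lambda|^2=2\sum_{\alpha>0}(\lambda,\alpha)^2
 \le2|\lambda|\,|\alpha_0|\,(\lambda,2\rho).
\]
Since \(|\lambda|\ge|\alpha_0|/\sqrt3\), we obtain
\((\lambda,2\rho)>1/4\).
\end{proof}

For \(a,b>0\) define
\[
 Z(a,b)=\frac{(a+b-1)^2}{ab}+\frac2{1+a^2}+\frac2{1+b^2}-3 .
\]

\begin{lemma}\label{lem:Z}
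We have \(Z\ge0\). There is \(c_0>0\) such that
\(Z(a,b)\ge c_0\min(1,\log^4b)\) whenever \(b\ge1\).
\end{lemma}
\begin{proof}
Expanding both sides verifies the identity
\begin{align}
 ab(1+a^2)(1+b^2)Z={}&(1-a)^2(1-b)^2(1+a^2-ab+b^2)\notag\\
 &+2ab(a-b)^2(a+b-1).\label{eq:Zidentity}
\end{align}
If \(a+b\ge1\), both terms are nonnegative. If \(a+b<1\), then
\((a-b)^2<1\) and
\((1-a)^2(1-b)^2=(ab+1-a-b)^2\ge4ab(1-a-b)\), so the first term dominates.

Let \(1\le b\le2\). If \(|a-1|\ge(b-1)/2\), the first term gives
\(Z\ge\frac3{40}(b-1)^2(1-a)^2/a\ge(b-1)^4/80\). Otherwise
\(1/2<a<3/2\) and \(b-a\ge(b-1)/2\), and the second term bounds \(Z\) below
by a positive multiple of \((b-1)^2\). For \(2\le b\le5\), the function
\(Z\) is positive by \eqref{eq:Zidentity}, and it tends uniformly to
infinity as \(a\to0\) or \(a\to\infty\). For \(b\ge5\), the inequality
\((a+b-1)^2\ge4a(b-1)\) gives \(Z\ge1-4/b\ge1/5\).
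\end{proof}

For fixed \(m\), the operator \(h\) depends on \(\theta\). Moving
\(\theta\) by \(e^{\ad P}\), \(P\in\fp\), replaces \(\tr h\) by
\(\tr(he^{2\ad P})\). This is a proper function of \(P\), so \(\tr h\)
attains a minimum on the set of Cartan involutions. At a minimum \(h\) is
orthogonal to \(\ad\fp\). Being symmetric, it is also orthogonal to
\(\ad\fk\). We call \(\theta\) \emph{balanced} for \(m\) if
\begin{equation}\label{eq:balanced}
 \tr(h\ad X)=0\qquad(X\in\fg).
\end{equation}

\begin{proposition}\label{prop:trace}
If \(\theta\) is balanced, then
\[
 4\tr R=\Lambda-D(\fg),\qquad
 \Lambda=\sum_{i,j,k}w_{ijk}Z(x_i/x_k,x_j/x_k)\ge0 .
\]
\end{proposition}
\begin{proof}
The trace of \eqref{eq:R} is
\[
 4\tr R=2\tr\theta+\sum w_{ijk}\frac{x_k(x_k-x_i-x_j)}{x_ix_j}.
\]
Since \([A_i,A_i^t]\in\ad\fg\), equation \eqref{eq:balanced} gives
\(\sum_{j,k}w_{ijk}(x_k-x_j)=0\) for each \(i\). We may therefore subtract
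\((x_k-x_j)/x_i+(x_k-x_i)/x_j\) from the fraction. The result is
\[
 4\tr R=2\tr\theta-2N+\sum w_{ijk}\frac{(x_i+x_j-x_k)^2}{x_ix_j}.
\]
The symmetry of \(W\) gives \(\sum W_{jk}\,2x_k^2/(x_j^2+x_k^2)=N\). Thus
the last sum in the formula for \(4\tr R\) equals \(\Lambda+N\).
\end{proof}

\begin{corollary}\label{cor:obstruction}
A simple ideal \(\fg\) of a Ricci negative Lie algebra has \(D(\fg)>0\).
\end{corollary}
\begin{proof}
Take \(\theta\) balanced for the restriction of the metric \(m\) to
\(\fg\). Let \((F_a)\) be an \(m\)-orthonormal basis of the
\(m\)-orthogonal complement of \(\fg\). By \eqref{eq:general}, the ambient
Ricci form at \(X\in\fg\) is
\[
 \langle RX,X\rangle+\sum_a\langle\Phi_h(\ad F_a|_\fg)X,X\rangle
 +\frac14\sum_{a,b}m([F_a,F_b],X)^2-\langle h[H,X],X\rangle .
\]
Sum over \(X=e_1,\dots,e_N\). All derivations of \(\fg\) are inner, so the
last term contributes zero by \eqref{eq:balanced}. The second term
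contributes a nonnegative number, by \eqref{eq:balanced} and
Lemma~\ref{lem:Phi} with \(T=I\). Hence \(\tr R<0\), and
Proposition~\ref{prop:trace} applies.
\end{proof}

\section{Collapsing a semisimple subalgebra}\label{sec:collapse}

Let \(\fs\subset\fg\) be a \(\theta\)-stable semisimple subalgebra, and put
\(V=\fs^\perp\). Let \(h_1\) be a positive symmetric operator on \(V\) that
commutes with \(\ad\fs\). With sums over an orthonormal basis of \(V\) such
that \(h_1e_i=x_ie_i\), define a symmetric operator \(R_V\) on \(V\) by
\begin{align}
 \langle R_VY,Y\rangle={}&\frac12\langle\theta Y,Y\rangle
 -\frac12\sum_i\frac{\langle h_1[e_i,Y]_V,[e_i,Y]_V\rangle}{x_i}\notag\\
 &+\frac14\sum_{i,j}\frac{\langle[e_i,e_j],h_1Y\rangle^2}{x_ix_j}.
 \label{eq:RV}
\end{align}
Subscripts \(V\) and \(\fp\) on vectors denote orthogonal projections. Let
\(\mathcal E\) be the orthogonal projection from the symmetric operators on
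\(V\) onto those that commute with \(\ad\fs\).

\begin{lemma}\label{lem:collapse}
The algebra \(\fg\) is Ricci negative if the following two conditions hold.
\begin{enumerate}
\item[(A)] Some \(\theta\)-invariant inner product \(m_0\) on \(\fs\) has
\(\Ric_{m_0}(X,X)<\bigl|\ad X_\fp|_V\bigr|^2\) for all \(0\ne X\in\fs\).
\item[(B)] The operator \(\mathcal E(R_V)\) is negative definite.
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(m_0=\langle h_0\,\cdot,\cdot\rangle\). Choose an orthonormal basis
of \(\fs\) with \(h_0e_a=y_ae_a\) and each \(e_a\) in \(\fk\) or \(\fp\).
For a symmetric operator \(\eta\) on \(V\), set
\[
 h=\eps h_0\oplus(h_1+\eps\eta).
\]
We compute the three blocks of \eqref{eq:R} as \(\eps\to0\).

Let \(X\in\fs\). The summation indices in \(\fs\), together with the
Killing form of \(\fs\), give \(\Ric_{m_0}(X,X)\). Pairs of indices in
\(V\) contribute \(O(\eps^2)\). Because \(h_1\) commutes with \(\ad X\), the
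remaining terms tend to
\[
 -\tfrac12\bigl|\ad X|_V\bigr|^2-\tfrac12\tr\bigl((\ad X|_V)^2\bigr)
 =-\bigl|\ad X_\fp|_V\bigr|^2 .
\]
So the limit on \(\fs\) is negative definite by (A).

Let \(X\in\fs\) and \(Y\in V\). Only indices in \(V\) contribute to
\(\Ric(X,Y)\), and the second sum in \eqref{eq:R} gives \(O(\eps)\). The
first sum gives the limit
\(-\frac12\langle\ad X,\ad Y\rangle=-\frac12\langle X,Y\rangle=0\), again
because \(h_1\) commutes with \(\ad X\).

On \(V\), the terms having an index in \(\fs\) add up to
\(\sum_a\Phi_h(A_a)/(\eps y_a)\). Each \(A_a\) is symmetric or skew, and
\([h,A_a]=\eps[\eta,A_a]\) on \(V\). By Lemma~\ref{lem:Phi}, this sum tends
to \(\frac12\mathcal L\eta\), where
\[
 \langle\mathcal L\eta,T\rangle
 =\sum_a y_a^{-1}\langle[\eta,A_a],[T,A_a]\rangle
 \qquad(T\text{ symmetric on }V).
\]
The other terms tend to \(R_V\). The operator \(\mathcal L\) is
self-adjoint, and its kernel is the image of \(\mathcal E\). Let \(\eta\)
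be the unique solution of
\[
 \tfrac12\mathcal L\eta=\mathcal E(R_V)-R_V,\qquad \mathcal E(\eta)=0 .
\]
The limit on \(V\) is then \(\mathcal E(R_V)\). Thus the Ricci form
converges to a negative definite form.
\end{proof}

For \(\FF=\RR,\CC,\HH\), put \(f=\dim_\RR\FF\). We write
\(\mathfrak{su}(p,q;\FF)\) for \(\mathfrak{so}(p,q)\),
\(\mathfrak{su}(p,q)\), \(\mathfrak{sp}(p,q)\), respectively, with Cartan
involution \(X\mapsto-X^*\). Its Killing form is
\begin{equation}\label{eq:killing}
 B(X,Y)=\bigl(f(p+q)+2f-4\bigr)\operatorname{Re}\tr(XY).
\end{equation}

\begin{lemma}\label{lem:anisotropy}
Let \(\fs=\fk_\fs\oplus\fp_\fs\) be noncompact simple, with Killing form
\(B_\fs\). There are a \(\theta\)-invariant inner product \(m_0\) and a
constant \(M\) such that \(\Ric_{m_0}\) is negative definite on
\(\fk_\fs\) and \(\Ric_{m_0}\le MB_\fs\) on \(\fp_\fs\). If
\(\fs=\mathfrak{su}(p_0,q_0;\FF)\), with \(p_0+q_0\) sufficiently large and
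\(p_0,q_0\ge(p_0+q_0)/20\), then \(M\) can be taken to be an absolute
constant.
\end{lemma}
\begin{proof}
In this proof norms refer to \(B_\fs\). Let \(h_0\) be the identity on
\(\fk_\fs\). On \(\fp_\fs\) let it be diagonal in an orthonormal basis
\((e_a)\), with eigenvalues \(y_a\in\{1,L,L^2,\dots\}\). For
\(X\in\fk_\fs\), formula \eqref{eq:R} gives
\begin{align*}
 4\Ric_{m_0}(X,X)&=\bigl|\ad X|_{\fk_\fs}\bigr|^2
 +\sum_{a,b}\langle[X,e_a],e_b\rangle^2\,\frac{1-(y_a-y_b)^2}{y_ay_b}\\
 &\le|X|^2-(L-2)\,\Sigma(X),\qquad
 \Sigma(X)=\sum_{y_a\ne y_b}\langle[X,e_a],e_b\rangle^2 .
\end{align*}
Suppose the exponents are chosen so that \(\Sigma(X)\ge\sigma|X|^2\), with
\(\sigma>0\). Then \(L=3+1/\sigma\) makes the Ricci form negative on
\(\fk_\fs\). On \(\fp_\fs\), discarding the negative terms in
\eqref{eq:R} gives the bound \(M=\|h_0\|^2/4\). For the first assertion,
take all exponents distinct. Then
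\(\Sigma(X)=\bigl|\ad X|_{\fp_\fs}\bigr|^2\), and \(\fk_\fs\) acts
faithfully on \(\fp_\fs\).

For the second assertion, identify \(\fp_\fs\) with the \(p_0\times q_0\)
matrices over \(\FF\). An element \(X=(X_1,X_2)\in\fk_\fs\) acts by
\(Y\mapsto X_1Y-YX_2\). Choose a \(p_0\times q_0\) matrix \((s_{ia})\) of
zeros and ones in which any two rows, and any two columns, differ in at
least a quarter of their entries. By Hoeffding's inequality and a union
bound, a random matrix has this property when \(p_0+q_0\) is large. Number
the standard real units of \(\FF\) by \(u=0,\dots,f-1\). Give the matrix
with the \(u\)th unit in the cell \((i,a)\), and zeros elsewhere, the
eigenvalue \(L^{4s_{ia}+u}\).

The operator \(\ad X\) joins only cells in a common row or column. Its
entries within one cell join distinct units, since it is skew, so they all
count in \(\Sigma(X)\). Its entries from the cell \((j,a)\) to the cell
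\((i,a)\), \(i\ne j\), have squares summing to \(f|(X_1)_{ij}|^2\). This is
independent of \(a\), and at least a quarter of the indices \(a\) count.
The same holds for cells in a common row. Hence
\[
 \Sigma(X)\ge\tfrac14\bigl|\ad X|_{\fp_\fs}\bigr|^2
 \ge\tfrac f4\bigl(q_0\tr X_1X_1^*+p_0\tr X_2X_2^*\bigr).
\]
In the last step, the cross term between \(X_1\) and \(X_2\) vanishes for
\(\RR\) and \(\HH\). For \(\CC\) it is nonnegative because
\(\tr X_1=-\tr X_2\). By \eqref{eq:killing} we may take \(\sigma=1/160\).
Since \(\|h_0\|\le L^7\), the constant \(M\) is absolute.
\end{proof}

Suppose that, on each simple ideal \(\fs_j\) of \(\fs\), the Killing form
of \(\fg\) is \(\iota_jB_{\fs_j}\). Then
\(\bigl|\ad X|_V\bigr|^2=\sum_j(\iota_j-1)B_{\fs_j}(X_j,X_j)\) for
\(X=\sum X_j\in\fs\cap\fp\). The product of the inner products from
Lemma~\ref{lem:anisotropy} therefore satisfies (A) as soon as
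\begin{equation}\label{eq:index}
 \text{each }\fs_j\text{ is noncompact and }\iota_j>1+M(\fs_j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
The second assertion is Corollary~\ref{cor:obstruction}. For the first,
let \(\fs\cong\fg\) be the diagonal in \(\fg^{\oplus r}\). Here
\(\iota=r\), so \eqref{eq:index} holds for large \(r\). We have
\(V=\fg\otimes\RR^{r-1}\), and we take \(h_1=I\). Summed over an
orthonormal basis of \(\fs\), we have \(\sum_aA_a^tA_a=I/r\) on \(V\).
Both sums in \eqref{eq:RV} thus equal \((1-2/r)|Y|^2\), and
\[
 R_V=\tfrac12\theta-\tfrac14(1-2/r)I .
\]
The commutant of \(\ad\fg\) on \(\fg\) is spanned by \(I\) and, if \(\fg\)
is complex, by the complex structure. The latter is orthogonal to
\(\theta\). Hence \(\mathcal E(\theta)\) is the scalar
\(\tr(\theta|_\fg)/\dim\fg\), and
\[
 \mathcal E(R_V)=\Bigl(\frac1{2r}-\frac{D(\fg)}{4\dim\fg}\Bigr)I .
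\]
This is negative for large \(r\), and Lemma~\ref{lem:collapse} applies.
\end{proof}

\section{Proof of the additive bound}\label{sec:window}

Let \(\fg=\mathfrak{su}(p,q;\FF)\), and put \(n=p+q\), \(\delta=q-p\) and
\(b=\delta/n\). Set \(e=1\) for \(\FF=\CC\) and \(e=0\) otherwise. Counting
dimensions gives
\begin{equation}\label{eq:dimensions}
 N=\tfrac f2n^2+(\tfrac f2-1)n-e,\qquad
 \tr\theta=\tfrac f2\delta^2+(\tfrac f2-1)n-e,
\end{equation}
and hence
\begin{equation}\label{eq:D}
 D(\fg)=\tfrac f2(n-\sqrt2\delta)(n+\sqrt2\delta)-(\tfrac f2-1)n+e .
\end{equation}
Here \(n-\sqrt2\delta=(\sqrt2-1)\bigl((3+2\sqrt2)p-q\bigr)\). If
\(q\ge(3+2\sqrt2)p+2\), the product of the two brackets in \eqref{eq:D} is
at most \(-1.6n\). Then \(D(\fg)<0\), and Corollary~\ref{cor:obstruction}
proves part (2) of Theorem~\ref{thm:window}.

For part (1), we may assume that \(n\) is large, that
\(0\le b\le1/\sqrt2\), and that \(D(\fg)\ge C_1n\) for an absolute constant
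\(C_1\) to be chosen. All three follow from \(p\le q\le(3+2\sqrt2)p-C\)
when \(C\) is large. The implied constants in the estimates of
Subsections~\ref{sec:subalgebra} and~\ref{sec:equalize} are absolute.

\subsection{A subalgebra of dimension \(O(n)\)}\label{sec:subalgebra}

Every real number \(0\le y\le n\) is within \(O(n^{1/4})\) of a product of
two even integers, each equal to \(\sqrt y+O(n^{1/4})\). Indeed, take
\(2(l-j)\) and \(2(l+j)\), where \(l=\lceil\sqrt y/2\rceil\) and
\(j=\lfloor\sqrt{l^2-y/4}\rfloor\).

Apply this to \(y=n-\sqrt n\) to obtain \(n_1,n_2\), and to
\(y=b(n-\sqrt n)\) to obtain \(\delta_1,\delta_2\). Put
\(n_3=n-n_1n_2\), \(\delta_3=\delta-\delta_1\delta_2\) and
\(b_i=\delta_i/n_i\). Then \(n_i\equiv\delta_i\pmod2\), and
\begin{equation}\label{eq:arithmetic}
\begin{gathered}
 n_i=\sqrt n+O(n^{1/4}),\qquad b_1,b_2=\sqrt b+O(n^{-1/4}),\\
 b_3=b+O(n^{-1/4}),\qquad b_1b_2=b+O(n^{-3/4}).
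\end{gathered}
\end{equation}
The last estimate follows from \(b_1b_2=(\delta-\delta_3)/(n-n_3)\).

Let \(E_i\) be the standard Hermitian space of signature
\(\bigl((n_i-\delta_i)/2,(n_i+\delta_i)/2\bigr)\). Take \(E_1\) and \(E_3\)
over \(\FF\). Take \(E_2\) over \(\CC\) if \(\FF=\CC\), and over \(\RR\)
otherwise. With a suitable sign for the form on the tensor product,
\[
 \FF^{p,q}=(E_1\otimes E_2)\oplus E_3 .
\]
This gives a \(\theta\)-stable subalgebra
\[
 \fs=\mathfrak{su}(E_1)\oplus\mathfrak{su}(E_2)\oplus\mathfrak{su}(E_3),
 \qquad\dim\fs=O(n).
\]
Since \(|b_i|\le2^{-1/4}+o(1)<0.9\), the uniform part of
Lemma~\ref{lem:anisotropy} applies to each ideal. By \eqref{eq:killing},
the three numbers \(\iota_j\) are at least a positive multiple of
\(\sqrt n\). Thus \eqref{eq:index} holds, and so does condition (A).

Write \(\Herm_0(E)\) for the traceless self-adjoint operators on \(E\). For
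\(\FF=\RR\) or \(\HH\), the complement \(V=\fs^\perp\) is the sum of
\[
 V_1=\mathfrak{su}(E_1)\otimes\Herm_0(E_2),\quad
 V_2=\Herm_0(E_1)\otimes\mathfrak{su}(E_2),\quad
 V_3=\Hom_\FF(E_3,E_1\otimes E_2).
\]
For \(\FF=\CC\), we have \(\fs^\perp=\RR U\oplus V_1\oplus V_3\), with the
same formulas for \(V_1\) and \(V_3\). Here \(U\in\fk\) is a unit vector
that centralizes \(\fs\). In this case we put \(V=V_1\oplus V_3\), omit the
index \(2\) below, and return to \(U\) in Subsection~\ref{sec:center}.

The \(V_\alpha\) are \(\theta\)-stable, irreducible and pairwise
nonisomorphic real \(\fs\)-modules. Put \(d_\alpha=\dim V_\alpha\) and
\(\beta_\alpha=\tr(\theta|_{V_\alpha})/d_\alpha\). Then \(d_3\) has order
\(n^{3/2}\). We have \(d_1,d_2=N/2+o(N)\), except that \(d_1=N-o(N)\) for
\(\FF=\CC\). On both \(\mathfrak{su}(E_i)\) and \(\Herm_0(E_i)\), the
normalized trace of \(\theta\) is \(b_i^2+O(1/n_i)\), as in
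\eqref{eq:dimensions}. Thus \eqref{eq:arithmetic} gives
\begin{equation}\label{eq:bias}
 \beta_1,\beta_2=b^2+O(n^{-1/2}),\qquad
 \beta_3=b_1b_2b_3=b^2+O(n^{-1/4}).
\end{equation}
Let a hat denote the mean over \(\alpha\) with weights \(d_\alpha\). Since
\(V\) has codimension \(O(n)\),
\begin{equation}\label{eq:meanbias}
 \hat\beta=b^2+O(n^{-1}),\qquad
 \frac{\hat\beta}2-\frac14=-\frac{D(\fg)}{4N}+O(n^{-1}).
\end{equation}

\subsection{Equalizing the irreducible summands}\label{sec:equalize}

The deviations in \eqref{eq:bias} may be much larger than \(D(\fg)/N\),
which can have order \(1/n\). We cancel them to first order by rescaling
the summands.

Let \(h_1=(1+t_\alpha)I\) on \(V_\alpha\), with \(|t_\alpha|\le1/2\). Use an
orthonormal basis of eigenvectors of \(\theta\) adapted to the summands. In
this basis \(w_{ijk}\) is symmetric in all three indices. The operator
\(\mathcal E(R_V)\) is a scalar \(r_\alpha\) on \(V_\alpha\), namely the
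normalized trace of \(R_V\) there. By \eqref{eq:RV},
\begin{equation}\label{eq:ralpha}
 r_\alpha=\frac{\beta_\alpha}2+\frac1{4d_\alpha}
 \sum_{k\in V_\alpha}\sum_{i,j\in V}w_{ijk}\,
 \frac{x_k^2-x_i^2-x_j^2}{x_ix_j},
\end{equation}
where \(k\in V_\alpha\) means \(e_k\in V_\alpha\). Define
\[
 \mu_{\alpha\gamma}=\frac1{d_\alpha}
 \sum_{k\in V_\alpha}\sum_{j\in V_\gamma}\sum_{i\in V}w_{ijk}.
\]
The matrix \(d_\alpha\mu_{\alpha\gamma}\) is symmetric. Triples with an
index outside \(V\) have total weight \(O(n)\), so
\(1-O(n/d_\alpha)\le\sum_\gamma\mu_{\alpha\gamma}\le1\). Expanding
\eqref{eq:ralpha} at \(x_i=x_j=x_k=1\) gives
\begin{equation}\label{eq:expansion}
 r_\alpha=\frac{\beta_\alpha}2-\frac14
 +\frac12\sum_\gamma\mu_{\alpha\gamma}(t_\alpha-t_\gamma)
 +O\Bigl(\frac n{d_\alpha}
 +\sum_\gamma\mu_{\alpha\gamma}(t_\alpha^2+t_\gamma^2)\Bigr).
\end{equation}

By symmetry, \(\mu_{13},\mu_{23}=O(n^{-1/2})\). For \(\alpha=2,3\) we have
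\(d_\alpha\le3N/5\). Lemma~\ref{lem:poincare}, applied to the indicator
function of \(V_\alpha\), gives
\(\sum_{k\in V_\alpha,\,j\notin V_\alpha}W_{jk}\ge d_\alpha/20\). Removing
the triples with an index outside \(V\), we obtain
\begin{equation}\label{eq:conductance}
 \sum_{\gamma\ne\alpha}\mu_{\alpha\gamma}\ge\frac1{25}
 \qquad(\alpha=2,3).
\end{equation}

Let \(\kappa\ge1\) be a constant, and assume \(n\ge\kappa^4\). Put
\(\sigma_1=\sigma_2=0\) and \(\sigma_3=\kappa n^{-1/2}\), so that
\(\hat\sigma=O(\kappa/n)\). Consider the linear system
\begin{equation}\label{eq:linear}
 \sum_\gamma\mu_{\alpha\gamma}(t_\alpha-t_\gamma)
 =\hat\beta-\beta_\alpha+\hat\sigma-\sigma_\alpha .
\end{equation}
Both sides have weighted mean zero. It therefore suffices to set \(t_1=0\)
and solve the equations with \(\alpha=2,3\). Their matrix has diagonal
entries at least \(1/25\) by \eqref{eq:conductance}. Its off-diagonal
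entries are \(-\mu_{23}=O(n^{-1/2})\) and \(-\mu_{32}=O(1)\). The right
sides are \(O(n^{-1/2})\) and \(O(n^{-1/4})\), respectively. So there is a
solution with
\[
 t_2=O(n^{-1/2}),\qquad t_3=O(n^{-1/4}),
\]
where the constants do not depend on \(\kappa\).

The error term in \eqref{eq:expansion} is now \(O(n^{-1/2})\) for
\(\alpha=3\). For \(\alpha=1,2\) it is \(O(n^{-1})\), because
\(\mu_{\alpha3}t_3^2=O(n^{-1})\). With \eqref{eq:meanbias} and
\eqref{eq:linear}, this gives
\[
 r_1,r_2\le-\frac{D(\fg)}{4N}+O(\kappa/n),\qquad
 r_3\le-\frac\kappa2n^{-1/2}+O(n^{-1/2}).
\]
First choose \(\kappa\) so that \(r_3\le-n^{-1/2}\). Since \(N\le3n^2\), we
can then choose \(C_1\) so that \(r_1,r_2<0\). This proves condition (B).
For \(\FF=\RR\) and \(\FF=\HH\), Lemma~\ref{lem:collapse} completes the
proof.

\subsection{The central direction in the complex case}\label{sec:center}

Let \(\FF=\CC\). The operator \(\ad U\) vanishes on \(\fs\oplus V_1\). On
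\(V_3\) it is \(aJ\), where \(J\) is an orthogonal complex structure and
\(a^2d_3=1\). Choose a symmetric involution \(\eta'\) of \(V_3\) that
anticommutes with \(J\), and extend it by zero on \(V_1\).

Take \(h_0\) and \(\eta\) as in the proof of Lemma~\ref{lem:collapse}, for
the present \(V=V_1\oplus V_3\). By its uniqueness, \(\eta\) commutes with
\(\ad U\). On \(\RR U\oplus\fs\oplus V\) set
\[
 h=\eps^2\oplus\eps h_0\oplus(h_1+\eps\eta+\eps^2\eta').
\]
Keep \(n\) fixed and let \(\eps\to0\).

On \(\fs\oplus V\), the computation in Lemma~\ref{lem:collapse} applies
with one extra term, \(\eps^{-2}\Phi_h(\ad U)\). We have
\([h,\ad U]=2\eps^2a\eta'J\). By Lemma~\ref{lem:Phi}, the extra term tends
to \(2a^2\eta'\). Its operator norm is \(2/d_3<n^{-1/2}\le-r_3\), and it is
supported on \(V_3\). The limit on \(\fs\oplus V\) is therefore still
negative definite.

Let \(\Sop\) denote the symmetric part with respect to \(m\). For the
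remaining row we use \eqref{eq:general} in the form
\[
 \Ric(U,Y)=\frac14\sum_{i,j}
 \frac{\langle[e_i,e_j],hU\rangle\langle[e_i,e_j],hY\rangle}{x_ix_j}
 -\tr\bigl(\Sop(\ad U)\ad Y\bigr).
\]
Put \(x=1+t_3\). Only \(i,j\in V_3\) contribute to the sum, and
\(\sum_{i,j}[e_i,e_j]\otimes[e_i,e_j]=I\). Also
\[
 \Sop(\ad U)=\tfrac12h^{-1}[h,\ad U]
 =\eps^2\bigl(ax^{-1}\eta'J+o(1)\bigr).
\]
It follows that
\[
 \Ric(U,U)=\frac{\eps^4}{4x^2}-\tr\bigl(\Sop(\ad U)^2\bigr)+o(\eps^4)
 =-\frac{3\eps^4}{4x^2}+o(\eps^4).
\]
For \(Y\in\fs\oplus V\), the sum is
\(\eps^2x^{-2}\langle U,hY\rangle+o(\eps^2)=o(\eps^2)\). The compression of
\(\ad Y\) to \(V_3\) commutes with \(J\) if \(Y\in\fs\oplus V_1\), and
vanishes if \(Y\in V_3\). Hence \(\tr(\eta'J\ad Y)=0\), and
\(\Ric(U,Y)=o(\eps^2)\).

In a basis consisting of \(\eps^{-2}U\) and a fixed basis of
\(\fs\oplus V\), the Ricci form thus converges to a negative definite
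matrix. This completes the proof of Theorem~\ref{thm:window}. \qed

\section{Failure of the dimension criterion}\label{sec:strict}

We now prove Theorem~\ref{thm:strict}. For \(\mathfrak{sp}(p,q)\), formula
\eqref{eq:D} reads
\[
 8D(\fg)+1=(4n-1)^2-32\delta^2 .
\]
For odd \(j\ge1\), write \((17+3\sqrt{32})^j=u+v\sqrt{32}\). Then
\(u^2-32v^2=1\). The recursion \((u,v)\mapsto(17u+96v,3u+17v)\) shows that
\(u\equiv1\pmod{16}\) and that \(v\) is odd. Hence \(n=(3u+1)/4\) and
\(\delta=3v\) are odd integers with \(\delta<n\), and they give
\(D(\fg)=1\). The first solution is \((p,q)=(2,11)\).

Suppose that infinitely many algebras \(\mathfrak{sp}(p,q)\) with
\(D(\fg)=1\) are Ricci negative. On each of them choose a Ricci negative
inner product and a balanced \(\theta\). Proposition~\ref{prop:trace} gives
\begin{equation}\label{eq:budget}
 \Lambda<1,\qquad |R|_1=-\tr R\le\tfrac14 .
\end{equation}
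Rescaling the metric changes neither \(R\) nor \(\Lambda\), so we may
assume that \(1\) is a median of the \(x_i\). All estimates below refer to
\(n\to\infty\).

\subsection{At most one short direction}

By Lemma~\ref{lem:Z} and the symmetry of \(W\),
\[
 \sum_{j,k}W_{jk}\min\bigl(1,\log^4(x_j/x_k)\bigr)=O(1).
\]
Let \(\varphi_i=\min(1,|\log x_i|)\) if \(x_i>1\), and \(\varphi_i=0\)
otherwise. At least half of the \(\varphi_i\) vanish. Lemma~\ref{lem:poincare}
for \(\varphi^2\) and the Cauchy--Schwarz inequality give
\[
 \sum_i\varphi_i^4\le8\sum_{j,k}W_{jk}(\varphi_j^2-\varphi_k^2)^2
 \le32\Bigl(\sum_{j,k}W_{jk}(\varphi_j-\varphi_k)^4\Bigr)^{1/2}
 \Bigl(\sum_i\varphi_i^4\Bigr)^{1/2}.
\]
The same argument applies to the indices with \(x_i<1\). Hence
\begin{equation}\label{eq:concentration}
 \sum_i\min(1,\log^4x_i)=O(1).
\end{equation}
In particular, the set \(\mathcal I=\{i:|\log x_i|>n^{-1/8}\}\) has
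\(O(\sqrt n)\) elements.

By \eqref{eq:killing}, \(\|\ad X\|^2\le|X|^2/n\), and so
\(W_{jk}\le1/n\). For each fixed \(k\), the pairs \((i,j)\) with
\(i,j\notin\mathcal I\) therefore carry weight
\(\sum w_{ijk}=1-o(1)\), uniformly in \(k\). For \(x_i=x_j=1\) we have
\[
 Z(x_i/x_k,x_j/x_k)=\frac{(1-x_k)^4}{1+x_k^2}.
\]
This exceeds \(0.64\) if \(x_k\le1/10\), and exceeds \(4\) if \(x_k\ge4\).
By the definition of \(Z\), the lower bounds \(0.6\) and \(2\) hold in
these two ranges whenever \(x_i,x_j\) are close enough to \(1\), uniformly
in \(x_k\). Since \(\Lambda<1\), there is no eigenvalue at least \(4\), and
there is at most one eigenvalue at most \(1/10\).

Let \(x_1\) be the smallest eigenvalue. With \eqref{eq:concentration}, we
have shown that
\begin{equation}\label{eq:bounded}
\begin{gathered}
 \|h\|\le4,\qquad x_i\ge\tfrac1{10}\quad(i\ge2),\\
 |h-I|=O(N^{1/4}),\qquad |h-I|_1=O(N^{3/4}).
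\end{gathered}
\end{equation}

\subsection{The short direction is almost normal}

Put \(A=A_1/\sqrt{x_1}\), and define \(R'\) by
\begin{equation}\label{eq:splitR}
 R=\tfrac12\theta-\tfrac14I+\Phi_h(A)+R'.
\end{equation}
Then \(R'-I/4\) consists of the terms in the two sums of \eqref{eq:R} whose
indices are all at least \(2\). By \eqref{eq:bounded} and the Casimir
identity, \(\|R'\|=O(1)\). In these terms, replace \(h\) by \(I\) and each
\(x_i\) by \(1\). The change in trace norm is
\[
 O\bigl(|h-I|_1+\sqrt N\,|h-I|\bigr)=O(N^{3/4}).
\]
After this replacement, restoring the index \(1\) costs \(O(1)\) in trace
norm, and the terms then add up to \(-I/4\). Consequently
\begin{equation}\label{eq:Rprime}
 |R'|_1=o(N),\qquad |R'|^2\le\|R'\|\,|R'|_1=o(N).
\end{equation}

Every term of \(\Lambda\) is nonnegative, and \(\sum_{j,k}w_{1jk}=1\). The
terms with \(i=1\) thus give
\[
 \sum_{j,k}w_{1jk}\frac{(x_1+x_j-x_k)^2}{x_1x_j}\le\Lambda+3<4 .
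\]
Since \(x_1\le x_j\), the operator \(c=[h,A]h^{-1/2}\) satisfies
\begin{equation}\label{eq:c}
 |c|^2=\sum_{j,k}w_{1jk}\frac{(x_k-x_j)^2}{x_1x_j}\le10,\qquad
 |[h,A]|\le2|c| .
\end{equation}

Let \(\nu=[A,A^t]\), which lies in \(\ad\fp\). Apply Lemma~\ref{lem:Phi}
with \(T=\nu\). The last term there is \(\tr(h[A,[\nu,A]^t])\), which
vanishes by \eqref{eq:balanced}. Also \(\tr\nu=\tr(\nu\theta)=0\). Using
\eqref{eq:budget} and \eqref{eq:splitR}--\eqref{eq:c}, we find
\[
 \tr(h\nu^2)=2\tr\bigl(\nu(R-R')\bigr)-\tr(\nu cc^t)
 \le|\nu|\,o(\sqrt N).
\]
The spectrum of \(\nu\) is symmetric about zero, so
\(\|\nu\|^2\le|\nu|^2/2\). By \eqref{eq:bounded},
\(\tr(h\nu^2)\ge(|\nu|^2-\|\nu\|^2)/10\ge|\nu|^2/20\). We conclude that
\begin{equation}\label{eq:normal}
 |\nu|=o(\sqrt N).
\end{equation}

\subsection{A positive weighted trace}

Write \(A=K+P\) with \(K\in\ad\fk\) and \(P\in\ad\fp\). Then \(K\) commutes
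with \(\theta\), the symmetric operator \(P\) anticommutes with \(\theta\),
and \([K,P]=\nu/2\). Define
\[
 T=\tfrac12(I+\theta)(I+P^2)^{-1}.
\]
This operator is symmetric, with \(0\le T\le I\) and \(\theta T=T\). It is
the identity on \(\fk\cap\ker P\). Since \(P\) maps \(\fk\) into \(\fp\),
\[
 \tr T\ge\dim\fk-\dim\fp=\frac{N-1}2 .
\]

Although \(A\) may be arbitrarily large, its commutator with \(T\) is
controlled. We have \(\|TP\|=\|PT\|\le1/2\). The identity
\[
 [K,(I+P^2)^{-1}]=-(I+P^2)^{-1}\bigl([K,P]P+P[K,P]\bigr)(I+P^2)^{-1}
\]
gives \(|[T,K]|\le|\nu|/2\). Hence \(|[T,A]|=O(\sqrt N)\). By
Lemma~\ref{lem:Phi}, together with \eqref{eq:c} and \eqref{eq:normal},
\[
 2\tr(T\Phi_h(A))\ge-4\sqrt N\,|\nu|-|[h,A]|\,|[T,A]|\ge-o(N).
\]
Finally, \eqref{eq:splitR} and \eqref{eq:Rprime} yield
\[
 \tr(TR)\ge\tfrac14\tr T-o(N)\ge\frac N8-o(N).
\]
This is positive for large \(n\), which is impossible for \(T\ge0\) and
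\(R<0\). Theorem~\ref{thm:strict} follows. Together with
Proposition~\ref{prop:powers}, it gives Corollary~\ref{cor:inheritance}.
\qed

\section{Further questions}\label{sec:further}

In the three indefinite families, Section~\ref{sec:window} proves existence
when \(D(\fg)\) exceeds a fixed multiple of \(\sqrt{\dim\fg}\). For the
large algebras \(\mathfrak{sp}(p,q)\), Section~\ref{sec:strict} proves that
\(D(\fg)\ge2\) is necessary. Is \(\sqrt{\dim\fg}\) also the order of the
necessary bound? A positive answer would seem to require a version of
Section~\ref{sec:strict} for many short directions that do not commute.

Our constructions for simple algebras need large rank. The algebras
\(\mathfrak{so}(q,1)\) with \(q\ge7\) are excluded by
Corollary~\ref{cor:obstruction}, and \(q=2\) is Milnor's case. For
\(3\le q\le6\), which includes
\(\mathfrak{sl}(2,\CC)\cong\mathfrak{so}(3,1)\),
Proposition~\ref{prop:powers} provides Ricci negative direct powers. Our
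methods do not decide these four algebras themselves.

\end{document}
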